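\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Z}{\mathbb Z}

\title[A short proof of comparison]{A Short Proof of Comparison
for Actions of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Glasner and Liu showed that actions of countable amenable groups on
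compact zero-dimensional spaces have dynamical comparison, and that in
the minimal Cantor case the clopen type semigroup is cancellative,
almost unperforated, and isomorphic to the positive cone of the
coinvariant group. We give a short, self-contained proof of their
theorem in full. It rests on rounding a continuous fractional matching
that leaves some room at every target vertex. We cancel the short
cycles in its support and then average rooted finite forests over a
F\o lner set. The argument also shows that the type semigroup is almost
unperforated without any minimality assumption.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

In a Cantor minimal system, invariant measures can tell us that one
clopen set fits inside another. Glasner and Weiss
\cite[Lemma~2.5]{GlasnerWeiss} proved that if $\mu(A)<\mu(B)$ for all
invariant probability measures $\mu$, then some element of the
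topological full group carries $A$ into $B$. The analogue of this
property for general groups is central to Kerr's theory of almost
finiteness \cite{Kerr,KerrSzabo}.

Let $\alpha:\Gamma\acts X$ be an action on a compact zero-dimensional
space, with set of invariant probability measures $\cM_\Gamma(X)$. One
says that $\alpha$ has \emph{dynamical comparison} if, whenever clopen
sets $A,B$ satisfy $\mu(A)<\mu(B)$ for all $\mu\in\cM_\Gamma(X)$, the
set $A$ can be cut into finitely many clopen pieces that have disjoint
translates inside $B$. Downarowicz and Zhang \cite{DownarowiczZhang}
established this on metrizable spaces for groups of locally
subexponential growth. Glasner and Liu
\cite[Theorem~A]{GlasnerLiu} recently settled the case of all amenable
groups, and answered questions of Melleray \cite{Melleray} along the
way. Their theorem involves the clopen type semigroup $T(\alpha)$, the
coinvariant group $H(\alpha)$ and the topological full group
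$[[\alpha]]$, which are defined in Section~\ref{sec:preliminaries}.

\begin{maintheorem}[Glasner--Liu]\label{thm:A}
Suppose that a countably infinite amenable group $\Gamma$ acts by
homeomorphisms on a nonempty compact Hausdorff zero-dimensional space
$X$, and call the action $\alpha$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Whenever $a,b\in T(\alpha)$ and $\mu(a)<\mu(b)$ for all
$\mu\in\cM_\Gamma(X)$, there is an order unit $c$ with $b=a+c$.
Whenever $A,B\subseteq X$ are clopen and $\mu(A)<\mu(B)$ for all
$\mu\in\cM_\Gamma(X)$, some $g\in[[\alpha]]$ satisfies
\[
 g^2=\id_X,\qquad g(A)\subseteq B,\qquad
 \Gamma\bigl(B\setminus g(A)\bigr)=X.
\]
Thus dynamical comparison holds.
\end{enumerate}
For a minimal action on a Cantor space the following also hold.
\begin{enumerate}[label=\textup{(\roman*)},start=2]
\item The monoid $T(\alpha)$ is cancellative and almost unperforated.
\item The cone $H(\alpha)^+$ is proper, and the canonical map
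$\pi:T(\alpha)\to H(\alpha)^+$ is an isomorphism of ordered monoids.
\item Any two clopen subsets of $X$ with the same type lie in the same
$[[\alpha]]$-orbit.
\end{enumerate}
\end{maintheorem}

The proof in \cite{GlasnerLiu} goes through the implication
$3a\le2b\Rightarrow a\le b$. A witness to $3a\le 2b$ produces an action
of $C_3*C_2$, and the space is split into two parts. One part is
handled by an amenability theorem for groupoids, and the other by
augmenting paths. A second matching argument then gives (i), while (ii)
comes from the theory of refinement monoids with weak comparability.
Elek and Tim\'ar \cite{ElekTimar} and Liu, Ma and Wu \cite{LiuMaWu}
have since obtained comparison for minimal topologically amenable ample
groupoids (principal ones, in the first paper). Both also go through
the three-to-two implication and weak comparability.

We give a proof of Theorem~\ref{thm:A} that uses none of these tools.
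It treats every ratio $(n+1):n$ directly, and so gives the following
stronger intermediate result.

\begin{maintheorem}\label{thm:B}
For every action $\alpha$ as in Theorem~\ref{thm:A}, minimal or not,
$T(\alpha)$ is almost unperforated:
\[
 (n+1)a\le nb\quad\Longrightarrow\quad a\le b
 \qquad(a,b\in T(\alpha),\ n\ge1).
\]
\end{maintheorem}

The nonminimal case is left undecided in \cite{GlasnerLiu}, where the
implication is proved when $n=2$ or $b$ is an order unit. It follows
from \cite[Theorem~A]{LiuMaWu} when $\Gamma$ is supramenable. To our
knowledge it is new for general amenable groups.

Here is the idea. The inequality $(n+1)a\le nb$ provides a fractional
matching that covers a representative of $a$ and fills each point of a
representative of $b$ to at most $n/(n+1)$. In a finite graph one would
round it by pushing weight around cycles until the support is a forest,
and then choosing roots. Neither step can be done continuously in our
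setting, but each has a substitute. We can remove all cycles up to a
prescribed length (Lemma~\ref{lem:cycles}). The support then looks like
a forest through every F\o lner window, so we can choose roots in each
window and average (Lemma~\ref{lem:forests}). The spare capacity
absorbs the errors of both steps, and a single inequality selects the
edges of the matching (Theorem~\ref{thm:rounding}).

Several ingredients have earlier sources. Cycle cancelling is the
classical proof that the bipartite matching polytope is integral. Bowen,
Kun and Sabok \cite[Lemma~4.2]{BowenKunSabok} use it, followed by an
analysis of the resulting forest, to round measurable fractional
matchings in hyperfinite graphings. Using amenability to find a
preferred direction in a tree goes back at least to Adams \cite{Adams}.
The closest precedent for our averaging step is
\cite[Lemma~4.1]{GlasnerLiu}, which selects edges in the tree of
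$C_3*C_2$ according to the mass that a Reiter function gives to a
half-tree. Borel and measurable matchings under a gap between left and
right degrees are studied in \cite{BernshteynBowenWeilacher}. What we
add is a continuous form of cycle cancelling that tolerates stabilizers,
and a rounding rule that compares the averaged roots with the fractional
matching itself. The remaining deductions are of a standard kind, and we
include their proofs.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} fixes notation.
Section~\ref{sec:matching} contains the rounding theorem.
Theorem~\ref{thm:B} and Theorem~\ref{thm:A}(i) are deduced in
Section~\ref{sec:comparison}, and Theorem~\ref{thm:A}(ii)--(iv) in
Section~\ref{sec:minimal}. Section~\ref{sec:almost-finite} recalls the
application to almost finiteness.

\section{Preliminaries}\label{sec:preliminaries}

Unless stated otherwise, $\alpha:\Gamma\acts X$ is as in the first
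sentence of Theorem~\ref{thm:A}.

\subsection{F\o lner sets and invariant measures}

Amenability means that for every finite $S\subseteq\Gamma$ and
$\delta>0$ there is a nonempty finite $F\subseteq\Gamma$ with
\begin{equation}\label{eq:folner}
 |F\cap s^{-1}F|\ge(1-\delta)|F|\qquad(s\in S).
\end{equation}
The set $\cM_\Gamma(X)$ of invariant regular Borel probability measures
is then nonempty and weak* compact. The following fact is well known.

\begin{lemma}\label{lem:average}
Let $f\in C(X,\Z)$ satisfy $\int f\,d\mu>0$ for all
$\mu\in\cM_\Gamma(X)$. Then there is a nonempty finite
$F\subseteq\Gamma$ such that $\sum_{t\in F}f(tx)\ge1$ for all $x\in X$.
\end{lemma}

\begin{proof}
If not, take a F\o lner sequence $(F_n)$ and points $x_n$ with
$\sum_{t\in F_n}f(tx_n)\le0$. Any weak* cluster point $\mu$ of the
measures $|F_n|^{-1}\sum_{t\in F_n}\delta_{tx_n}$ is invariant and has
$\int f\,d\mu\le0$.
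\end{proof}

\subsection{Types, coinvariants, and the full group}

See \cite[Section~2]{Melleray} for background. Two compact open subsets
of $X\times\mathbb N$ are \emph{equidecomposable} if there is a
bijection between them that has the form $(x,i)\mapsto(\gamma x,j)$ on
each part of a finite clopen partition. The equivalence classes are
called \emph{types}. Under disjoint union they form the commutative
monoid $T(\alpha)$. We write $a\le b$ if $b=a+c$ for some $c$, that is,
if a representative of $a$ is equidecomposable with a clopen subset of a
representative of $b$. Intersecting two clopen partitions of the same
set shows that $T(\alpha)$ has \emph{refinement}: if $a_1+a_2=b_1+b_2$,
there are $z_{ij}$ with $a_i=z_{i1}+z_{i2}$ and $b_j=z_{1j}+z_{2j}$.

For $f\in C(X,\Z_{\ge0})$ let $[f]$ be the type of
$\{(x,j):1\le j\le f(x)\}$. Every type has this form, and
\[
 [f+f']=[f]+[f'],\qquad [f\circ\gamma]=[f]\quad(\gamma\in\Gamma).
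\]
Put $[A]=[\one_A]$ and $u=[X]$. Each $\mu\in\cM_\Gamma(X)$ defines an
additive function on types by $\mu([f])=\int f\,d\mu$. A type $c$ is an
\emph{order unit} if every type is at most a multiple of $c$. Since $u$
is an order unit, this just says that $u\le nc$ for some $n$. The monoid
is \emph{cancellative} if $a+c=b+c$ implies $a=b$.

The \emph{coinvariant group} $H(\alpha)$ is $C(X,\Z)$ modulo the
subgroup generated by the functions $f-f\circ\gamma$, and $H(\alpha)^+$
is the image of $C(X,\Z_{\ge0})$. This cone is \emph{proper} if
$H(\alpha)^+\cap(-H(\alpha)^+)=\{0\}$. Sending $[f]$ to the class of $f$
defines an additive surjection $\pi:T(\alpha)\to H(\alpha)^+$. Finally,
$[[\alpha]]$ is the group of homeomorphisms of $X$ of the form
$x\mapsto\sigma(x)x$ with $\sigma:X\to\Gamma$ locally constant.

\subsection{Graphs and weights}\label{subsec:graphs}

Fix a finite set $S\subseteq\Gamma$. We regard $S\times X$ as the edge
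set of a bipartite multigraph on two copies of $X$. The edge $(s,x)$ has
\emph{label} $s$ and joins the left vertex $x$ to the right vertex $sx$.
Each vertex meets exactly one edge with each label.

A walk is \emph{reduced} if consecutive edges are distinct, or
equivalently have distinct labels. A \emph{cycle} is a closed reduced
walk of positive length with no repeated vertex apart from its ends. In
particular, two parallel edges form a cycle. The edges of a cycle are
distinct, and its length is even. A closed reduced walk of positive
length is either a cycle or contains a shorter cycle, as one sees by
taking the closest two visits to a common vertex.

A \emph{weight} is a locally constant function
$\varphi:S\times X\to[0,\infty)$. Its support
$\supp\varphi=\{\varphi>0\}$ is clopen. Its \emph{left} and \emph{right
loads} are the locally constant functions
\[
 L\varphi(x)=\sum_{s\in S}\varphi(s,x),\qquad
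 R\varphi(y)=\sum_{s\in S}\varphi(s,s^{-1}y).
\]

\section{Rounding clopen fractional matchings}\label{sec:matching}

Throughout this section the finite set $S\subseteq\Gamma$ is fixed.

\subsection{Removing short cycles}

We destroy a cycle by alternately lowering and raising the weights of
its edges. To keep the weight continuous we must do the same along all
nearby walks with the same labels. If the action is not free, those
walks may fail to close up, and this changes the loads at their ends. We
keep the change small by letting the amount moved vary slowly.

\begin{lemma}\label{lem:cycles}
Let $\theta>0$, let $\varphi$ be a weight with $R\varphi<\theta$
everywhere, and let $k\ge0$. There is a weight $\psi$ with
\begin{equation}\label{eq:improvement}
 \supp\psi\subseteq\supp\varphi,\qquad L\psi=L\varphi,\qquad
 R\psi<\theta,
\end{equation}
whose support contains no cycle of length at most $2k$.
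\end{lemma}

\begin{proof}
Call $\psi$ an \emph{improvement} of $\varphi$ if \eqref{eq:improvement}
holds. Improvements can be iterated, and they never create cycles. The
case $k=0$ is trivial, so by induction we may assume that $\supp\varphi$
has no cycle shorter than $2k$. There are finitely many label sequences
of length $2k$. It therefore suffices to fix $s_1,\dots,s_{2k}\in S$
with $s_i\ne s_{i+1}$, and to destroy the cycles that read these labels
starting from a right vertex.

Let $e_1(y),\dots,e_{2k}(y)$ be the walk with these labels from the
right vertex $y$. Each $e_i$ is a homeomorphism of $X$ onto
$\{s_i\}\times X$, and the walk ends at the right vertex $\gamma y$,
where $\gamma=s_{2k}s_{2k-1}^{-1}\cdots s_2s_1^{-1}$. The set
\[
 Z=\{y\in X:\gamma y=y\text{ and }e_i(y)\in\supp\varphi
 \text{ for all }i\}
\]
is compact. For $y\in Z$ the walk is a cycle, since there are no shorter
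cycles, and so its edges are distinct. Hence $Z$ is covered by finitely
many clopen sets $U$ for which $e_1(U),\dots,e_{2k}(U)$ are pairwise
disjoint. We finish by applying the following claim to these sets, one
after another.

\smallskip
\noindent\emph{Claim. Given such a set $U$, every weight $\varphi$ with
$R\varphi<\theta$ has an improvement that vanishes on at least one of
the edges $e_i(y)$ whenever $y\in U$ and $\gamma y=y$.}
\smallskip

Choose $\eta>0$ with $R\varphi+\eta<\theta$. Put
$h(y)=\min_{i\text{ odd}}\varphi(e_i(y))$ if $y\in U$ and all the edges
$e_i(y)$ lie in $\supp\varphi$, and put $h(y)=0$ otherwise. Consider the
usual Lipschitz envelope of $h$ along the orbits of $\gamma$,
\[
 \tilde h(y)=\min_{j\in\Z}\bigl(h(\gamma^jy)+\eta|j|\bigr).
\]
Only the terms with $\eta|j|\le\max h$ matter, so $\tilde h$ is locally
constant. Directly from the definition,
\[
 0\le\tilde h\le h,\qquad
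 |\tilde h(\gamma y)-\tilde h(y)|\le\eta,\qquad
 \tilde h(y)=h(y)\ \text{ if }\gamma y=y.
\]
Set $\psi=\varphi$ outside the disjoint clopen sets $e_i(U)$, and
\[
 \psi(e_i(y))=\varphi(e_i(y))+(-1)^i\,\tilde h(y)
 \qquad(y\in U,\ 1\le i\le2k).
\]
Since $0\le\tilde h\le h$, this is a weight with
$\supp\psi\subseteq\supp\varphi$. At each intermediate vertex of a walk,
the changes on the two consecutive edges cancel. Only the ends of the
walks contribute to the change in load, and they are right vertices.
Thus $L\psi=L\varphi$, and
\[
 R\psi(y)=R\varphi(y)-\tilde h(y)+\tilde h(\gamma^{-1}y)
 \le R\varphi(y)+\eta<\theta .
\]
Finally, let $y\in U$ with $\gamma y=y$. Either some $e_i(y)$ already
lies outside $\supp\varphi$, or the equality $\tilde h(y)=h(y)$ shows
that $\psi$ vanishes on the lightest odd-numbered edge of the walk.
\end{proof}

\subsection{Averaging rooted forests}

In a finite forest, each edge can be \emph{given} to one of its ends so
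that no vertex receives more than one edge: root every tree, and give
each edge to the end farther from the root. Averaging over a F\o lner
set produces an approximate version of this for clopen graphs with no
short cycles.

\begin{lemma}\label{lem:forests}
Let $F$ satisfy \eqref{eq:folner}, and let $E\subseteq S\times X$ be a
clopen set containing no cycle of length at most $2|F|$. Then there are
weights $p,q$ such that
\[
 Lp\le1,\qquad Rq\le1,\qquad p+q\ge1-\delta\ \text{ on }E.
\]
\end{lemma}

\begin{proof}
For $z\in X$ let $G_z$ be the following bipartite graph on two copies of
$F$. Its edges are the pairs $(s,t)\in S\times F$ with $st\in F$ and
$(s,tz)\in E$, and such an edge joins the left vertex $t$ to the right
vertex $st$. The maps $t\mapsto tz$ and $(s,t)\mapsto(s,tz)$ preserve
incidence and labels, and distinct edges at a vertex of $G_z$ have
distinct labels. A cycle in $G_z$ would therefore give a closed reduced
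walk in $E$ of length at most $2|F|$, and hence a cycle in $E$ of at
most that length. So $G_z$ is a forest.

The map $z\mapsto G_z$ is locally constant. For each of its finitely
many values, fix one way of giving the edges to their ends as above.

Let $e=(s,x)\in E$. For every $t\in F\cap s^{-1}F$, the pair $(s,t)$ is
an edge of $G_{t^{-1}x}$. Let $|F|\,p(e)$ be the number of these $t$ for
which that edge is given to its left end, and $|F|\,q(e)$ the number for
which it is given to its right end. Put $p=q=0$ off $E$. Then $p$ and
$q$ are weights, and $p+q\ge1-\delta$ on $E$ by \eqref{eq:folner}.

The number $|F|\,Lp(x)$ is the sum, over $t\in F$, of the number of
edges given to the left vertex $t$ of $G_{t^{-1}x}$. Hence $Lp\le1$. If
$y=sx$ and $t'=st$, then $t^{-1}x=(t')^{-1}y$. So $|F|\,Rq(y)$ is the
sum, over $t'\in F$, of the number of edges given to the right vertex
$t'$ of $G_{(t')^{-1}y}$. Hence $Rq\le1$.
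\end{proof}

\subsection{The rounding theorem}

\begin{theorem}\label{thm:rounding}
Let $A\subseteq X$ be clopen, and let $\varphi$ be a weight with
$L\varphi=\one_A$ and $R\varphi<1$ everywhere. Then there is a locally
constant map $\sigma:A\to S$ such that $(\sigma(x),x)\in\supp\varphi$
for all $x\in A$ and $x\mapsto\sigma(x)x$ is injective.
\end{theorem}

\begin{proof}
Choose $\delta>0$ with $R\varphi<1-2\delta$, and then $F$ satisfying
\eqref{eq:folner}. By Lemma~\ref{lem:cycles} with $\theta=1-2\delta$, we
may assume that $E=\supp\varphi$ has no cycle of length at most $2|F|$.
Take $p,q$ from Lemma~\ref{lem:forests}, and call an edge $e\in E$
\emph{good} if
\[
 \varphi(e)\ge p(e).
\]

Every left vertex $x\in A$ meets a good edge, since otherwise
$1=L\varphi(x)<Lp(x)\le1$. No right vertex meets two good edges, since a
good edge satisfies
\[
 \varphi(e)+q(e)\ge p(e)+q(e)\ge1-\delta,
\]
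whereas $R\varphi+Rq<2(1-\delta)$. The good edges form a clopen set. So
we may order $S$ and let $\sigma(x)$ be the first $s$ for which $(s,x)$
is good.
\end{proof}

\section{Almost unperforation and comparison}\label{sec:comparison}

\subsection{Almost unperforation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose $(n+1)a\le nb$, and choose representatives
$A,B\subseteq X\times\{1,\dots,d\}$ of $a$ and $b$. Identify
$\{1,\dots,d\}$ with $\Z/d\Z$, and let the amenable group
$\Gamma'=\Gamma\times\Z/d\Z$ act coordinatewise on
$X'=X\times\Z/d\Z$. On each sheet, the elements of $\Gamma'$ induce
exactly the maps $(x,i)\mapsto(\gamma x,j)$ allowed in an
equidecomposition.

The hypothesis thus gives locally constant maps
$\sigma_0,\dots,\sigma_n:A\to\Gamma'$ such that $\sigma_i(x)x\in B$ for
all $i$ and $x$, and each point of $B$ arises from at most $n$ pairs
$(i,x)$. Let $S$ be the finite set of their values, and define a weight
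on $S\times X'$ by
\[
 \varphi(s,x)=\frac{|\{i:\sigma_i(x)=s\}|}{n+1}\quad(x\in A),
 \qquad \varphi(s,x)=0\quad(x\notin A).
\]
Then $L\varphi=\one_A$ and $R\varphi\le n/(n+1)$, and every edge of
$\supp\varphi$ has its right end in $B$. Theorem~\ref{thm:rounding},
applied to $\Gamma'\acts X'$, gives an equidecomposition of $A$ with a
clopen subset of $B$. Hence $a\le b$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} holds more generally for topologically amenable
actions of arbitrary countable groups on compact Hausdorff
zero-dimensional spaces. This hypothesis passes to $\Gamma'\acts X'$,
and only Lemma~\ref{lem:forests} needs to be changed. In place of
\eqref{eq:folner} one has a finite set $F$ and a locally constant family
$(m_x)$ of probability measures on $F$ with
$\|m_{sx}-sm_x\|_1\le\delta$ for all $x$ and all $s\in S$. Count $t$
with mass $m_x(t)$ in the definition of $p(s,x)$, and with mass
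$m_{sx}(st)$ in that of $q(s,x)$. The load bounds are proved as before,
and on $E$ we have
$p(s,x)+q(s,x)\ge\sum_t\min\{m_x(t),m_{sx}(st)\}\ge1-\delta$.
\end{remark}

\subsection{Dynamical comparison}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,\textup{(i)}]
Write $a=[f]$ and $b=[f']$. Lemma~\ref{lem:average}, applied to $f'-f$,
gives $F$ with $\sum_{t\in F}f\circ t+1\le\sum_{t\in F}f'\circ t$. With
$n=|F|$, this implies
\begin{equation}\label{eq:amplified}
 na+u\le nb.
\end{equation}
Choose $d\ge1$ with $a\le du$. Then
\[
 (dn+1)a\le dna+du\le dnb,
\]
so $b=a+c$ for some $c$ by Theorem~\ref{thm:B}. Since $\mu(c)>0$ for all
$\mu\in\cM_\Gamma(X)$, we can apply \eqref{eq:amplified} to the pair
$(0,c)$. This gives $u\le n'c$ for some $n'$, so $c$ is an order unit.

Now let $A,B$ be clopen with $\mu(A)<\mu(B)$ for all $\mu$. Then
$\mu(A\setminus B)<\mu(B\setminus A)$ for all $\mu$, so there is an
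equidecomposition $\tau$ of $A\setminus B$ with a clopen set
$C\subseteq B\setminus A$. Let $g$ equal $\tau$ on $A\setminus B$,
$\tau^{-1}$ on $C$, and the identity elsewhere. Then $g\in[[\alpha]]$,
$g^2=\id_X$, and $g(A)=(A\cap B)\cup C\subseteq B$. The set
$B\setminus g(A)$ has measure $\mu(B)-\mu(A)>0$ for every $\mu$. By
Lemma~\ref{lem:average}, applied to its indicator function, it meets
every orbit.
\end{proof}

\section{Minimal actions and coinvariants}\label{sec:minimal}

In this section $X$ is a Cantor space and $\alpha$ is minimal.

\subsection{Cancellation}

Cancellation can be obtained from a theorem of Ara and Pardo on
refinement monoids \cite{AraPardo}; see
\cite[Proposition~2.20]{Melleray}. With comparison in hand, the part of
that theory which we need reduces to the following short argument.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,\textup{(ii)}]
Almost unperforation is Theorem~\ref{thm:B}. Suppose that $a+c=b+c$, so
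that $\mu(a)=\mu(b)$ for all $\mu\in\cM_\Gamma(X)$. By minimality, each
invariant measure has full support and is therefore positive on every
nonzero type. So $a=0$ forces $b=0$. If $a\ne0$, compactness of
$\cM_\Gamma(X)$ gives $\varepsilon>0$ with $\mu(a)>2\varepsilon$ for all
$\mu$.

Every orbit is infinite, so each point has a clopen neighborhood with
more than $1/\varepsilon$ disjoint translates. Hence
$c=c_1+\dots+c_m$ with $\mu(c_j)\le\varepsilon$ for all $j$ and $\mu$.
We can cancel these summands one at a time, because adding the other
summands to $a$ only increases $\mu(a)$. We may thus assume that
$\mu(c)\le\varepsilon$ for all $\mu$.

By refinement there are types $z,a',b',c'$ with
\[
 a=z+a',\qquad b=z+b',\qquad c=a'+c'=b'+c'.
\]
For all $\mu$ we have $\mu(z)\ge\mu(a)-\mu(c)>\varepsilon\ge\mu(c')$.
Part (i) gives $z=w+c'$ for some $w$, and then
\[
 a=w+c'+a'=w+c=w+c'+b'=b.\qedhere
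\]
\end{proof}

\subsection{Coinvariants and the full group}

The last two parts follow from cancellation as in
\cite[Proposition~2.5]{Melleray} and \cite{GlasnerLiu}.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,\textup{(iii)--(iv)}]
Suppose that $\pi([f])=\pi([f'])$. Then
$f-f'=\sum_i(h_i-h_i\circ\gamma_i)$ for finitely many $h_i\in C(X,\Z)$
and $\gamma_i\in\Gamma$. Adding constants, we may take $h_i\ge0$. The
identity $f+\sum_ih_i\circ\gamma_i=f'+\sum_ih_i$ now gives
$[f]+c=[f']+c$ with $c=\sum_i[h_i]$. So $[f]=[f']$, and $\pi$ is a
monoid isomorphism.

If $\pi(a)=-\pi(b)$, then $a+b=0$ and hence $a=0$. This shows that
$H(\alpha)^+$ is proper. Also, $\pi(b)-\pi(a)\in H(\alpha)^+$ if and
only if $\pi(b)=\pi(a+c)$ for some $c$, that is, if and only if
$a\le b$. This proves (iii).

For (iv), let $A,B\subseteq X$ be clopen with $[A]=[B]$. Cancelling in
$[A]+[X\setminus A]=[B]+[X\setminus B]$ gives
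$[X\setminus A]=[X\setminus B]$. The equidecompositions $A\to B$ and
$X\setminus A\to X\setminus B$ together form an element
$g\in[[\alpha]]$ with $g(A)=B$.
\end{proof}

\section{Almost finiteness}\label{sec:almost-finite}

We close by recalling how Glasner and Liu pass from comparison to almost
finiteness, a step that we leave unchanged. Definitions are in
\cite{Kerr,KerrSzabo}.

\begin{corollary}[\cite{GlasnerLiu}]
Let a countably infinite amenable group $\Gamma$ act freely on a
nonempty compact metrizable space $Y$. If the action has the topological
small boundary property, and in particular if $Y$ is finite-dimensional,
then it is almost finite. If it is also minimal, then
$C(Y)\rtimes_r\Gamma$ is $\mathcal Z$-stable.
\end{corollary}

\begin{proof}
A free action of $\Gamma$ on a compact metrizable space is almost finite
exactly when it has the small boundary property and comparison for open
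sets \cite[Theorem~6.1]{KerrSzabo}. In dimension zero the first
condition is automatic, and the second is equivalent to comparison for
clopen sets \cite[Proposition~3.6]{Kerr}. By Theorem~\ref{thm:A}(i), all
free actions of $\Gamma$ on zero-dimensional compact metrizable spaces
are therefore almost finite. By
\cite[Theorem~7.6 and Corollary~7.7]{KerrSzabo}, this implies the same
for free actions with the topological small boundary property and for
free actions on finite-dimensional spaces. Finally, free minimal almost
finite actions have $\mathcal Z$-stable crossed products
\cite[Theorem~12.4]{Kerr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
Scot Adams,
\emph{Trees and amenable equivalence relations},
Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem{AraPardo}
Pere Ara and Enrique Pardo,
\emph{Refinement monoids with weak comparability and applications to
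regular rings and $C^*$-algebras},
Proc. Amer. Math. Soc. \textbf{124} (1996), 715--720.

\bibitem{BernshteynBowenWeilacher}
Anton Bernshteyn, Matt Bowen, and Felix Weilacher,
\emph{Measurable matchings in unbalanced graphs},
preprint, arXiv:2606.11558, 2026.

\bibitem{BowenKunSabok}
Matthew Bowen, G\'abor Kun, and Marcin Sabok,
\emph{Perfect matchings in hyperfinite graphings},
arXiv:2106.01988, 2021.

\bibitem{DownarowiczZhang}
Tomasz Downarowicz and Guohua Zhang,
\emph{Symbolic extensions of amenable group actions and the comparison
property},
Mem. Amer. Math. Soc. \textbf{281} (2023), no.~1390.

\bibitem{ElekTimar}
G\'abor Elek and \'Ad\'am Tim\'ar,
\emph{The almost finite--purely infinite dichotomy for minimal amenable
ample groupoids},
preprint, arXiv:2610.06713, 2026.

\bibitem{GlasnerLiu}
Eli Glasner and Chunlin Liu,
\emph{Comparison and almost finiteness for actions of amenable groups},
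preprint, arXiv:2609.23702, 2026.

\bibitem{GlasnerWeiss}
Eli Glasner and Benjamin Weiss,
\emph{Weak orbit equivalence of Cantor minimal systems},
Internat. J. Math. \textbf{6} (1995), 559--579.

\bibitem{Kerr}
David Kerr,
\emph{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

\bibitem{KerrSzabo}
David Kerr and G\'abor Szab\'o,
\emph{Almost finiteness and the small boundary property},
Comm. Math. Phys. \textbf{374} (2020), 1--31.

\bibitem{LiuMaWu}
Chunlin Liu, Xin Ma, and Jianchao Wu,
\emph{Groupoid strict comparison for ample groupoids: fiberwise
supramenability and topological amenability},
preprint, arXiv:2610.08511, 2026.

\bibitem{Melleray}
Julien Melleray,
\emph{Clopen type semigroups of actions on $0$-dimensional compact
spaces},
Groups Geom. Dyn. \textbf{19} (2025), 957--987.

\end{thebibliography}
\end{document}
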